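\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\comp}{comp}

\begin{document}

\title{Dividing Chores Fairly on a Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that indivisible items lie at the vertices of a graph and must be split into connected bundles, one for each player.
When the graph is a tree and the items are goods, every player can be guaranteed his or her maximin share, but the corresponding question for chores has remained open.
We answer it in the affirmative for any number of players with monotone costs, and show that this guarantee extends to exactly those connected graphs with no cycle of length four or more.
We also prove that a divisible chore in the shape of any connected graph can be shared among $n$ players so that each does a connected piece costing at most $2/(n+1)$ of the whole, which is best possible.
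\end{abstract}

\section{Introduction.}

At the end of the season, the five rangers of a national park have to clean all of its campsites.
The campsites are linked by trails that form no loops, and each ranger is to look after a connected region.
The rangers disagree about which sites are hard work.
Their supervisor therefore asks each of them to propose a split of the park into five connected regions, and she receives five different plans.
Can she find a single division in which no ranger works harder than in the worst region of his or her own plan?

The benchmark that the supervisor has in mind is the \emph{maximin share}~\cite{Budish11}.
Bouveret et al.~\cite{BouveretCeEl17} proved that it can always be met when the vertices of a tree hold \emph{goods}: one repeatedly cuts off a minimal branch that satisfies some player.
\emph{Chores} on graphs, studied by Bouveret, Cechl\'arov\'a, and Lesca~\cite{BouveretCeLe19}, resist this approach.
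One would like to cut off a maximal branch that some player can tolerate, but the maximal branches of different players may lie far apart, and removing one of them then does nothing for the others.
Xiao, Qiu, and Huang~\cite{XiaoQiHu23} obtained the guarantee for additive costs on trees of depth at most three and on spiders (trees with at most one vertex of degree greater than two), and highlighted general trees as an open problem.

A similar difficulty arises if the trails themselves need maintenance and may be cut anywhere.
For any connected network and $n\le 5$ players, Bei et al.~\cite{BeiElSe25} showed how to give every player a connected piece costing at most $2/(n+1)$ of the whole.
They also showed that no smaller bound is possible for any $n$.
To our knowledge these are the strongest results to date, so two questions are left:
\begin{itemize}
\item Can every player be guaranteed the maximin share of the chores on an \emph{arbitrary} tree?
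\item Is the bound $2/(n+1)$ for divisible chores attainable for \emph{every} $n$?
\end{itemize}

We show that the answer to both is yes.
Our proof bears some resemblance to an idea of Segal-Halevi and Suksompong~\cite[Section~4]{SegalhaleviSu23}, who divide a chore among groups by handing out \emph{exemptions} from it in place of duties.
On an interval, exemptions can be treated as a cake and divided without envy.
On a tree, a connected envy-free division need not exist even for a cake, so our proof takes another route from exemptions to a division.

\section{Model.}

There are $n$ players, numbered $1,\dots,n$, and a finite connected graph whose vertices are the chores.
A set of vertices is \emph{connected} if it is empty or induces a connected subgraph.
An \emph{allocation} is a partition of the vertices into connected \emph{bundles} $B_1,\dots,B_n$, where $B_i$ goes to player~$i$.\footnote{Empty bundles are only a convenience. If there are at least $n$ vertices, a player with an empty bundle can take over a suitable single vertex from a larger bundle, and our guarantees remain valid.}
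Player~$i$ assigns a nonnegative cost $c_i(B)$ to each set $B$ of vertices.
We assume only that costs are \emph{monotone}, that is, $c_i(B)\le c_i(B')$ whenever $B\subseteq B'$.
Additive costs are a special case.

A \emph{plan} is a partition of the vertices into at most $n$ nonempty connected sets, called its \emph{parts}.
The \emph{maximin share} of player~$i$ is
\[
\mu_i:=\min_{\text{plans }\Pi}\ \max_{P\in\Pi}\ c_i(P).
\]
(The name comes from viewing costs as negative utilities.)
An allocation is \emph{maximin fair} if $c_i(B_i)\le\mu_i$ for all $i$.

For a set $W$ of vertices, let $\comp(W)$ be the number of components of the subgraph induced by $W$.
For disjoint sets $U$ and $W$, let $e(U,W)$ be the number of edges between them.

\section{Rosters.}

Suppose that the supervisor has already exempted each player from some of the chores.
When can the work still be divided?
It is not enough that every chore is left with somebody.
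Two players may both be on duty at the center of a star and share its many leaves between them, yet only one of them can receive the center.
We need a way to count how many players a region requires.

A \emph{roster} for a set $N$ of players consists of a forest, a nonnegative integer $d(v)$ for each of its vertices $v$, and a possibly empty family of \emph{zones} for each player.
A zone is a nonempty connected set $Z$ with the following property:
\begin{quote}
Every vertex $v\in Z$ has at most $d(v)$ neighbors outside $Z$.
\end{quote}
Zones may overlap.
A player is \emph{on duty} at the vertices that lie in his or her zones, and is \emph{exempt} from all other vertices.

It helps to think of $d(v)$ as the number of cuts that may be needed at $v$.
Accordingly, the \emph{load} of a set $W$ of vertices is
\[
\ell(W):=\comp(W)+\sum_{v\in W}d(v).
\]
In a forest, $\comp(W)$ is the number of vertices in $W$ minus the number of edges inside $W$.
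Hence, for disjoint sets $U$ and $W$,
\begin{equation}\label{eq:load}
\ell(U\cup W)=\ell(U)+\ell(W)-e(U,W).
\end{equation}

For $A\subseteq N$, let $W_A$ be the set of vertices from which all players outside $A$ are exempt.
This is the work that the group $A$ must do by itself.
Call the roster \emph{balanced} if
\[
\ell(W_A)\le |A|\qquad\text{for every }A\subseteq N.
\]
The condition resembles the one in Hall's marriage theorem, and we prove its sufficiency by adapting the induction of Halmos and Vaughan~\cite{HalmosVa50}.\footnote{Letting a group of players take care of a region on its own, as in Case~1 below, is also the principle behind the ``group-satisfied'' method of~\cite{XiaoQiHu23}.}

\begin{lemma}\label{lem:hall}
For every balanced roster, the vertices of the forest can be partitioned into connected bundles, one for each player, so that each nonempty bundle is contained in a zone of its owner.
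\end{lemma}

\begin{proof}
Let $V$ be the vertex set.
We use induction on $|N|$.
Every nonempty set has positive load, so $W_\emptyset$ is empty, meaning that somebody is on duty at each vertex.
In particular, if $N$ is empty then so is $V$.
The claim is trivial when $V$ is empty, so assume that it is not.

We will twice \emph{restrict} a roster to a set $W\subseteq V$.
This means passing to the forest induced by $W$, keeping the numbers $d(v)$, and replacing each zone $Z$ by the components of $Z\cap W$.
These components are zones in the smaller forest, because a vertex of $W$ that is adjacent to such a component but does not belong to it lies outside $Z$.
Restriction changes neither the loads of subsets of $W$ nor who is on duty at the vertices of $W$.

\medskip
\underline{Case 1}: $\ell(W_A)=|A|$ for some $A$ with $\emptyset\ne A\ne N$.
We split the roster in two.

The first roster is the restriction to $W_A$, with player set $A$.
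For $S\subseteq A$, the vertices of $W_A$ from which all players in $A\setminus S$ are exempt form exactly the set $W_S$.
So this roster is balanced.

The second roster has vertex set $Y:=V\setminus W_A$ and player set $N\setminus A$.
The zones of these players lie in $Y$, and we keep them as they are.
For $v\in Y$, we replace $d(v)$ by
\[
d'(v):=d(v)-e(\{v\},W_A).
\]
If $v$ lies in a zone $Z\subseteq Y$, then $d'(v)$ is at least the number of neighbors of $v$ in $Y\setminus Z$.
Thus the zones remain zones.
Every vertex of $Y$ lies in one of them, so $d'$ is nonnegative.
For $S\subseteq N\setminus A$, the set that $S$ must do by itself in this roster is $U:=W_{A\cup S}\setminus W_A$.
By~\eqref{eq:load}, its load with respect to $d'$ is
\[
\ell(U)-e(U,W_A)=\ell(W_{A\cup S})-\ell(W_A)\le |A\cup S|-|A|=|S|.
\]
So the second roster is balanced too.
Applying the induction hypothesis to both rosters gives the required bundles.

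\medskip
\underline{Case 2}: $\ell(W_A)\le|A|-1$ for every $A$ with $\emptyset\ne A\ne N$.
Choose any player $r$ who has a zone, and give one such zone $Z$ to $r$ in its entirety.
Restrict the roster to $V\setminus Z$, with player set $N\setminus\{r\}$.

Let $S\subseteq N\setminus\{r\}$ and put $W:=W_{S\cup\{r\}}$.
The set that $S$ must now do by itself is $W\setminus Z$.
Since $Z$ is a zone, we have $e(W\cap Z,W\setminus Z)\le\sum_{v\in W\cap Z}d(v)$.
Together with~\eqref{eq:load}, this yields
\[
\ell(W\setminus Z)=\ell(W)-\ell(W\cap Z)+e(W\cap Z,W\setminus Z)\le \ell(W)-\comp(W\cap Z).
\]
If $S\cup\{r\}\ne N$, then $\ell(W)\le|S|$ by the assumption of this case.
If $S\cup\{r\}=N$, then $W=V$, so $\ell(W)\le|S|+1$ and $\comp(W\cap Z)=1$.
Either way, $\ell(W\setminus Z)\le|S|$.
The restricted roster is therefore balanced, and the induction hypothesis supplies the other bundles.
\end{proof}

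\section{Trees.}

We return to the supervisor's question.
As it turns out, she need not know anything about the rangers' costs beyond the plans that they submit.

\begin{theorem}\label{thm:tree}
Let $n$ be any positive integer, and suppose that each of $n$ players submits a plan for the same tree.
There is an allocation in which every player's bundle is contained in a single part of that player's own plan.
\end{theorem}

To construct a roster, we give each player~$i$ an integer \emph{allowance} $x_i$ of exemptions.
We add the allowance to a function that encodes the player's plan, and at each vertex we exempt all players except those for whom this sum is smallest.
A larger allowance thus buys exemption from more of the tree.
We show that any choice of allowances produces a roster, and that giving more to an overloaded group increases a bounded potential.\footnote{The quantity $d$ below is the divisor of a function on a graph, as in Baker and Norine~\cite{BakerNo07}, and minima of shifted functions of this kind are central to the tropical independence of Jensen and Payne~\cite{JensenPa14}. Raising the allowances of an overloaded group imitates the ascending auction of Demange, Gale, and Sotomayor~\cite{DemangeGaSo86}. We borrow these ideas, but use no result from these papers.}

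\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Let $T$ be the tree, and obtain $T'$ by inserting a new vertex, a \emph{midpoint}, into every edge of $T$.
Root $T'$ at an original vertex $o$.
The \emph{marks} of player~$i$ are the midpoints of the edges that join two different parts of $i$'s plan.
Denote the set of these marks by $M_i$.
Since $T$ is a tree and the plan has at most $n$ parts, $|M_i|\le n-1$.

For a part $P$ of $i$'s plan, let $\overline P$ consist of $P$ and all midpoints adjacent to $P$.
These sets cover $T'$.
A vertex of $\overline P$ has a neighbor outside $\overline P$ only if it is a mark of player~$i$, and in that case it has exactly one such neighbor.

For a vertex $v\ne o$ of $T'$, write $v^-$ for its parent, and let $s_i(v)$ be the number of marks of player~$i$ among $v$ and its descendants.
Define $f_i$ on the vertices of $T'$ by
\[
f_i(o):=0,\qquad f_i(v):=f_i(v^-)+s_i(v).
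\]
Given allowances $\mathbf{x}=(x_1,\dots,x_n)\in\mathbb{Z}^n$, put
\[
g_i(v):=f_i(v)+x_i,\qquad g(v):=\min_{1\le i\le n} g_i(v),\qquad D_i:=\{v\mid g_i(v)=g(v)\}.
\]
Finally, let $s(v):=g(v)-g(v^-)$ for $v\ne o$, let $s(o):=n-1$, and define
\[
d(v):=s(v)-\sum_{u\text{ child of }v}s(u).
\]
As the zones of player~$i$, we take the components of the sets $\overline P\cap D_i$, where $P$ ranges over the parts of $i$'s plan.
Player~$i$ is then on duty precisely at the vertices of $D_i$.

\medskip
\underline{All allowances give a roster}.
Set $s_i(o):=n-1$, and define $d_i$ from $s_i$ in the same way as $d$ from $s$.
Then $d_i(v)=1$ if $v\in M_i$, and $d_i(v)=0$ for all other $v\neq o$.
At the root, which is not a mark, $d_i(o)=n-1-|M_i|\ge0$.

Observe that $d(v)$ is the sum of $g(v)-g(u)$ over all neighbors $u$ of $v$, plus $n-1$ if $v=o$.
The same formula relates $d_i$ to $g_i$.
For $v\in D_i$ we have $g_i(v)=g(v)$, so subtracting the two formulas gives
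\[
d(v)=d_i(v)+\sum_{u\text{ neighbor of }v}\bigl(g_i(u)-g(u)\bigr).
\]
Each term of the sum is a nonnegative integer, and is at least $1$ when $u\notin D_i$.
Since every vertex belongs to some $D_i$, it follows that $d$ is nonnegative.

Now let $v$ lie in a component $Z$ of $\overline P\cap D_i$.
A neighbor of $v$ outside $Z$ is outside $D_i$ or outside $\overline P$.
The sum above is at least the number of neighbors of the first kind, and $d_i(v)$ is at least the number of the second kind.
Hence $v$ has at most $d(v)$ neighbors outside $Z$, as required of a zone.

\medskip
\underline{Some allowances give a balanced roster}.
Consider the integer-valued potential
\[
\Phi(\mathbf{x}):=n\,g(o)-\sum_{i=1}^n x_i+\sum_{v\ne o}\frac{s(v)\,(s(v)+1)}{2}.
\]
Since $g(o)=\min_i x_i$, the first two terms together are at most $0$.
From a parent to a child, every $g_i$ increases by an amount between $0$ and $n-1$, and therefore so does their minimum~$g$.
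Thus $0\le s(v)\le n-1$ for all $v$.
It follows that $\Phi$ is bounded above, and so it attains its maximum on $\mathbb{Z}^n$.

Fix $\mathbf{x}$ and a set $A$ of players, and obtain $\mathbf{x}'$ by adding $1$ to the allowance of each member of $A$.
We claim that
\begin{equation}\label{eq:step}
\Phi(\mathbf{x}')-\Phi(\mathbf{x})=\ell(W_A)-|A|,
\end{equation}
where $\ell$ and $W_A$, like $s$ and $d$ below, refer to $\mathbf{x}$.

All values are integers, so $g$ increases by $1$ at the vertices where only members of $A$ attain the minimum, and is unchanged elsewhere.
These vertices form the set $W_A$.
Consequently, $s(v)$ changes only when exactly one of $v$ and $v^-$ is in $W_A$.
Let $K$ be a component of $W_A$, let $t$ be its vertex nearest to the root, and let $L$ be the set of vertices outside $K$ whose parents are in $K$.
The terms of $\Phi$ associated with $K$ change as follows.
\begin{itemize}
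\item If $t\ne o$, then $s(t)$ increases by $1$, which adds $s(t)+1$ to $\Phi$.
If $t=o$, then the term $n\,g(o)$ increases by $n$, which again equals $s(t)+1$.
\item For each $u\in L$, the value $s(u)$ decreases by $1$, which subtracts $s(u)$ from $\Phi$.
\end{itemize}
The total contribution of $K$ is
\[
1+s(t)-\sum_{u\in L}s(u)=1+\sum_{v\in K}d(v),
\]
where the equality holds because the sum on the right telescopes.
Adding up over all components gives $\ell(W_A)$.
The term $-\sum_i x_i$ contributes $-|A|$, and this proves~\eqref{eq:step}.
At a maximizer of $\Phi$, the left side of~\eqref{eq:step} is at most $0$ for every $A$, so the roster is balanced.

\medskip
Apply Lemma~\ref{lem:hall} to this roster, and then delete the midpoints from the resulting bundles.
A connected set of $T'$ contains the whole path between any two of its vertices, so the bundles that remain are connected in $T$.
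Each nonempty bundle of $T'$ lay in a set $\overline P$ of its owner, so what remains of it lies in $P$.
\end{proof}

For a small illustration, take the path $a,b,c$, rooted at $a$, with midpoints $p$ and $q$.
Player~1 submits the parts $\{a\}$ and $\{b,c\}$, and player~2 submits $\{a,b\}$ and $\{c\}$.
The allowances $\mathbf{x}=(1,0)$ give the following values.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
 & $a$ & $p$ & $b$ & $q$ & $c$\\
\hline\hline
$g_1$ & 1 & 2 & 2 & 2 & 2\\
\hline
$g_2$ & 0 & 1 & 2 & 3 & 3\\
\hline
$d$ & 0 & 0 & 1 & 0 & 0\\
\hline
\end{tabular}
\end{center}
Here $W_{\{1\}}=\{q,c\}$ and $W_{\{2\}}=\{a,p\}$ each have load $1$, and the whole path has load $2$.
The roster is balanced, and Case~1 with $A=\{1\}$ assigns $c$ to player~1 and $a,b$ to player~2.

If each player~$i$ submits a plan that attains $\mu_i$, then by monotonicity any subset of one of its parts costs that player at most $\mu_i$.
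This settles our first question.

\begin{corollary}\label{cor:mms}
For any tree and any number of players with monotone costs, there exists a maximin fair allocation of the chores.
\end{corollary}

\section{Other Graphs.}

What if some of the trails do form loops?
We can say exactly which loops are harmless.

\begin{theorem}\label{thm:graphs}
Let $G$ be a connected graph.
A maximin fair allocation of the chores on $G$ exists for every number of players and all monotone costs if and only if $G$ has no cycle of length four or more.
\end{theorem}

\begin{proof}
Suppose first that $G$ has no such cycle.
Every $2$-connected graph on at least four vertices has a cycle of length at least four, so each block of $G$ is a single edge or a triangle.
For each triangle, delete its three edges and add a new vertex adjacent to its three corners.
The result is a tree $T$.

Every plan for $G$ extends to a plan for $T$.
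Indeed, put each new vertex into the part that contains at least two corners of its triangle, or into the part of an arbitrary corner if there is no such part.
Any deleted edge within a part is then replaced by a path of length two within that part, so all parts are connected in $T$.
Conversely, removing the new vertices from a connected set of $T$ leaves a connected set of $G$, because the corners of a triangle are pairwise adjacent.
We may therefore extend the players' optimal plans to $T$, apply Theorem~\ref{thm:tree}, and remove the new vertices to obtain a maximin fair allocation of $G$.

Now suppose that $G$ has a cycle of length at least four.
Split the vertices of the cycle into four nonempty arcs, in cyclic order.
By repeatedly adding an unassigned vertex to a set adjacent to it, extend the arcs to connected sets $V_1,V_2,V_3,V_4$ that partition the vertices of $G$.
Consider two players.
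The first has cost $0$ for every subset of $V_1\cup V_2$ or of $V_3\cup V_4$, and the second has cost $0$ for every subset of $V_2\cup V_3$ or of $V_4\cup V_1$.
All other sets cost $1$.
These costs are monotone, and both maximin shares are $0$.
But if both players receive bundles of cost $0$, then one of the four sets $V_j$ is left undone.
\end{proof}

A weaker guarantee survives on graphs with few cycles.
If deleting $k<n$ edges turns $G$ into a tree, then a partition of $G$ into $n-k$ connected parts breaks into at most $n$ connected parts of that tree.
By Theorem~\ref{thm:tree}, all $n$ players can therefore be guaranteed the maximin shares that they would have with only $n-k$ parts allowed.

The table below places our results next to the earlier ones.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Items} & \textbf{Graph} & \textbf{Preferences} & \textbf{Maximin fair?}\\
\hline\hline
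Goods & Tree & Additive & Yes \cite{BouveretCeEl17}\\
\hline
Chores & Spider, or tree of depth $\le3$ & Additive & Yes \cite{XiaoQiHu23}\\
\hline
Chores & Tree & Monotone & Yes [Corollary~\ref{cor:mms}]\\
\hline
Chores & No cycle of length $\ge4$ & Monotone & Yes [Theorem~\ref{thm:graphs}]\\
\hline
Chores & Any other graph & Monotone & No [Theorem~\ref{thm:graphs}]\\
\hline
\end{tabular}
\end{center}

\section{Divisible Chores.}

Suppose now that the rangers must repair the trails.
In the model of Bei et al.~\cite{BeiElSe25}, the chore consists of the edges of a finite connected graph, each viewed as a closed interval.
Each player's cost is a nonnegative nonatomic measure under which the whole chore costs~$1$.
A \emph{piece} is a finite union of closed subintervals of edges.
The chore must be covered by $n$ connected pieces, any two of which meet in at most finitely many points.
In particular, several pieces may pass through the same vertex.

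As observed in~\cite{BeiElSe25}, one cannot promise every player a cost below $2/(n+1)$.
Take a star with $n+1$ edges, each costing $1/(n+1)$ to everyone.
Some piece contains two leaves, and being connected, it contains two entire edges.
Our last theorem shows that this star is the worst case for every $n$.

\begin{theorem}\label{thm:divisible}
Let $n$ be any positive integer.
For any connected graph and any $n$ players, the divisible chore can be divided into connected pieces so that each player's own piece costs that player at most $2/(n+1)$.
\end{theorem}

\begin{proof}
Put $\tau:=1/(n+1)$.
Since the costs are nonatomic, we can subdivide the edges into finitely many closed \emph{segments}, each of which costs at most $\tau$ to every player.
Let $H$ be the subdivided graph, and fix a rooted spanning tree of $H$.

We build a rooted tree $T$ whose nodes are the segments and the vertices of $H$.
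Each segment of the spanning tree becomes a child of its upper endpoint, and has its lower endpoint as its only child.
Each remaining segment becomes a childless child of one of its endpoints.
If a vertex of $H$ now has more than two children, we replace it by a descending path of copies of itself.
We distribute its children among the copies so that each copy has at most two children, counting the next copy.
A segment node has the cost of its segment, and a vertex node has cost $0$.

Adjacent nodes of $T$ intersect as subsets of the graph, so a connected set of nodes has a connected union.
Moreover, every segment occurs exactly once in $T$.
Hence an allocation of $T$ yields a valid division of the chore with the same costs.
By Theorem~\ref{thm:tree}, it suffices to show that each player has a plan for $T$ all of whose parts cost at most $2\tau$.

Fix a player, and repeat the following step as long as the remaining tree costs more than $2\tau$.
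Choose a deepest node $v$ whose remaining subtree costs more than $\tau$.
The subtree of each child of $v$ costs at most $\tau$.
Either $v$ is a segment node, with cost at most $\tau$ and at most one child, or it is a vertex node, with cost $0$ and at most two children.
In both cases the subtree of $v$ costs at most $2\tau$, so $v$ is not the root.
Cut off this subtree and make it a part.

After $n-1$ steps, the remaining tree would cost at most $1-(n-1)\tau=2\tau$.
So the process stops after at most $n-1$ steps, and we take the remaining tree as the last part.
\end{proof}

We close with two limitations.
First, although the exemptions of~\cite{SegalhaleviSu23} were designed for groups that share a piece, Theorem~\ref{thm:tree} has no analog for such groups.
Suppose that four players are to form two pairs, with one connected bundle per pair, on a star with four leaves.
Let player~$i$ propose to separate leaf~$i$ from the rest.
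The pair that receives the center must be spared two leaves, whereas the bundle of the other pair can hold only one.

Second, our proof does not give a polynomial-time algorithm.
Given the plans for a tree with $m$ vertices, we can start from $\mathbf{x}=\mathbf{0}$ and reach a balanced roster after at most $n^2m$ improvements of $\Phi$.
However, both finding an overloaded group and choosing between the two cases of Lemma~\ref{lem:hall} involve a search over sets of players.
The resulting running time is $2^n$ times a polynomial in $n$ and $m$.
We do not know whether the exponential factor can be avoided.

\end{document}
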